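\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Finite Horizon Optimal Multiple Switching\\ with Arbitrary Costs and Fully Coupled Payoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study optimal multiple switching in finite horizon, in a general filtration, with c\`adl\`ag switching costs subject to no sign, triangle or loop condition. The value is finite if and only if the costs satisfy a Mokobodzki-type condition. It is then the unique solution of a system in which a Skorokhod condition is imposed on every group of modes, and the usual system of Snell envelopes characterizes it if and only if the left limits of the costs have no free loop. In the Brownian filtration we then let each payoff rate depend on the values and volatilities of all modes. The resulting reflected BSDE has a solution for every continuous generator of linear growth, without any Markov assumption. For Lipschitz generators uniqueness holds with two modes and can fail with three or more.
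\end{abstract}

\noindent{\bf AMS Classification subjects}: 60G40; 60H10; 93E20.

\medskip
\noindent{\bf Keywords}: optimal switching; signed costs; Snell envelope; Mokobodzki condition; oblique reflection; backward SDEs.

\section{Introduction}

Switching models describe a project that can be run in several modes, with a price attached to each change of mode. They go back to the valuation of a mine by Brennan and Schwartz (1985). The non-Markovian problem was solved for two modes by Hamad\`ene and Jeanblanc (2007) and for $q$ modes by Djehiche, Hamad\`ene and Popier (2009). The latter work in a Brownian filtration, with payoff rates $\psi_i$ and continuous costs $\ell_{ij}\ge\gamma>0$. They show that the system
$$
Y^i_t=\esssup_{\tau\ge t}E\Big[\int_t^\tau\psi_i(s)ds+\max_{j\ne i}\big(Y^j_\tau-\ell_{ij}(\tau)\big)\ind_{[\tau<T]}\Big|\cF_t\Big],\qquad i=1,\dots,q,
$$
has a unique solution, that this solution is the value, and that it yields an optimal strategy.

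Costs may be negative, for instance when equipment is resold, and a first line of later work weakens the assumptions on them. Guo and Tomecek (2008) connect signed costs with Dynkin games. El Asri and Fakhouri (2012) limit the number of switches with negative cost, and Lundstr\"om, Nystr\"om and Olofsson (2014) treat Markovian models. Martyr (2016) allows signed costs under a strict triangle inequality and a martingale hypothesis, the costs and the filtration being quasi-left-continuous. Klimsiak (2016) and Topolewski (2017) obtain existence for general filtrations and integrable data from the existence of suitable dominating processes, and Hamad\`ene, Jasso-Fuentes and Osorio-Agudelo (2019) consider c\`adl\`ag costs. These results give sufficient conditions, and their uniqueness statements rest on the absence of loops of zero cost.

A second line replaces $\psi_i$ by a generator $f^i(t,Y_t,Z_t)$, where $Z^j$ is the volatility of $Y^j$. When $f^i$ is Lipschitz and involves only the row $Z^i$, well-posedness is due to Hu and Tang (2010), Hamad\`ene and Zhang (2010) and Chassagneux, Elie and Kharroubi (2011). When $f^i$ involves all of $Z$, De Angelis, Ferrari and Hamad\`ene (2017) and Chassagneux and Richou (2017) prove existence for Markovian switching systems whose state process satisfies a domination condition. The former authors leave open both the non-Markovian case and uniqueness.

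The objective of this work is to settle these questions in both directions.

We first take arbitrary c\`adl\`ag costs and an arbitrary filtration. We show that the value is finite if and only if there are supermartingales $W^1,\dots,W^q$ of class [D] with
$$
W^j-W^i\le\ell_{ij},\qquad i\ne j.
$$
In that case the value is the unique solution of a reflected system, free loops included. The new ingredient is one Skorokhod condition for each set of modes, in place of one for each mode. The extra conditions can be omitted exactly when the left limits of the costs have no free loop. An optimal strategy exists when there is no free loop and the costs have no expected upward jump at predictable times.

We then prove, in the Brownian filtration, that the fully coupled system has a solution for every generator that is continuous in $(y,z)$ with linear growth. For Lipschitz generators the solution is unique if $q=2$, while for each $q\ge3$ there is a Markovian example with constant costs and two solutions.

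The existence proof rests on a selection lemma which also applies without reflection. It shows that every multidimensional BSDE with a continuous generator of linear growth has a strong solution. This was known in dimension one (Lepeltier and San Mart\'in (1997)), for Markovian data (Hamad\`ene, Lepeltier and Peng (1997)) and for discrete functionals of a diffusion (Hu and Ma (2004)). Bouchemella and Raynaud de Fitte (2014) construct weak solutions for a class of continuous generators and point out that no example without a strong solution is known to them. To our knowledge the general statement is new.

The paper is organized as follows. Section 2 formulates the problem. Section 3 contains the Verification Theorem. Section 4 gives the existence criterion and the role of free loops. Sections 5 and 6 deal with existence and uniqueness for fully coupled generators.

\section{Formulation of the problem and preliminary results}

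Let $\cJ=\{1,\dots,q\}$, $q\ge2$, and let $(\cF_t)_{0\le t\le T}$ be a filtration satisfying the usual conditions. Stopping times take values in $[0,T]$ unless stated otherwise. A process is of class [D] if its values at stopping times are uniformly integrable.

\subsection{Assumptions}

The following is in force throughout.

\medskip\noindent{\bf [A]} The rates $\psi_i$ are progressively measurable with $E\int_0^T|\psi_i(s)|ds<\infty$. The terminal rewards $g_i$ belong to $L^1(\cF_T)$. The costs $\ell_{ij}$, $i\ne j$, are real, adapted and c\`adl\`ag, with $E\sup_t|\ell_{ij}(t)|<\infty$.

\medskip
No switch is allowed at time $T$, so the value $\ell_{ij}(T)$ plays no role. We redefine it as
\begin{equation}\label{conv}
\ell_{ij}(T):=g_j-g_i .
\end{equation}

A \emph{strategy} starting from $(\theta,\xi_0)$ is a sequence $\alpha=(\tau_n,\xi_n)_{n\ge0}$. Here $\theta=\tau_0\le\tau_1\le\cdots$ are stopping times, $\xi_n$ is an $\cF_{\tau_n}$-measurable mode, and $\xi_n\ne\xi_{n-1}$ on $[\tau_n<T]$. Let $N$ be the number of $n\ge1$ with $\tau_n<T$. The strategy is \emph{finite} if $N<\infty$ a.s., and \emph{bounded} if $N$ is bounded. Setting $u_s=\xi_n$ on $(\tau_n,\tau_{n+1}]$, the gain of a finite strategy is
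$$
G(\alpha)=\int_\theta^T\psi_{u_s}(s)ds+g_{\xi_N}-\sum_{n=1}^N\ell_{\xi_{n-1}\xi_n}(\tau_n).
$$
It is integrable when $\alpha$ is bounded. We put
$$
v_i=\sup\{E[G(\alpha)]:\ \alpha\text{ bounded, starting from }(0,i)\}\in(-\infty,+\infty].
$$
We will see that, when $v_i<\infty$, admitting all finite strategies does not change it.

A \emph{loop} is a sequence of distinct modes $i_1,\dots,i_m$, $m\ge2$. Its cost is the process $\ell_{i_1i_2}+\dots+\ell_{i_mi_1}$. The next three conditions are assumed only where stated.

\medskip\noindent{\bf [M]} There are c\`adl\`ag supermartingales $W^1,\dots,W^q$ of class [D] such that $W^j-W^i\le\ell_{ij}$ on $[0,T)$ for all $i\ne j$.

\medskip\noindent{\bf [L]} Almost surely, the cost of every loop is strictly positive on $[0,T)$ and its left limits are strictly positive on $(0,T]$.

\medskip\noindent{\bf [R]} $E[\ell_{ij}(\sigma)|\cF_{\sigma-}]\le\ell_{ij}(\sigma-)$ for all $i\ne j$ and all predictable times $\sigma$ with values in $(0,T]$.

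\medskip
For $q=2$, [M] is Mokobodzki's condition for the barriers $-\ell_{12}$ and $\ell_{21}$; see Cvitani\'c and Karatzas (1996). Condition [R] holds for quasi-left-continuous costs with $g_i\ge g_j-\ell_{ij}(T-)$. In the setting of Djehiche, Hamad\`ene and Popier (2009) all three conditions hold, with $W=0$.

\subsection{The Snell envelope}

We use the following classical facts; see El Karoui (1981) and Klimsiak (2015).

\begin{proposition}\label{snell}
Let $U$ be adapted, c\`adl\`ag and of class [D]. There is a smallest c\`adl\`ag supermartingale $V\ge U$, the Snell envelope of $U$. It is of class [D], $V_T=U_T$, and for every stopping time $\theta$ and $A\in\cF_\theta$,
$$
V_\theta=\esssup_{\tau\ge\theta}E[U_\tau|\cF_\theta],\qquad E[V_\theta\ind_A]=\sup_{\tau\ge\theta}E[U_\tau\ind_A].
$$
A c\`adl\`ag supermartingale $V\ge U$ of class [D], with $V_T=U_T$ and Doob--Meyer decomposition $V=M-K$, is the Snell envelope of $U$ if and only if $\int_{(0,T]}(V_{t-}-U_{t-})dK_t=0$.
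\end{proposition}

By the \emph{Snell system} we mean the problem of finding adapted c\`adl\`ag processes $Y^i$ of class [D] with $Y_T=g$ and, for all stopping times $\theta$,
\begin{equation}\label{sys}
Y^i_\theta=\esssup_{\tau\ge\theta}E\Big[\int_\theta^\tau\psi_i(s)ds+\max_{j\ne i}\big(Y^j_\tau-\ell_{ij}(\tau)\big)\Big|\cF_\theta\Big],\qquad i\in\cJ.
\end{equation}
By (\ref{conv}), this is the system of the Introduction when $g=0$.

\begin{definition}
A \emph{supersolution} is a vector $Y$ of adapted c\`adl\`ag processes of class [D] such that $Y_T=g$, each $Y^i+\int_0^\cdot\psi_i\,ds$ is a supermartingale, and
$$
\lambda_{ij}:=Y^i-Y^j+\ell_{ij}\ge0,\qquad i\ne j .
$$
\end{definition}

Note that $\lambda_{ij}(T)=0$. We write the Doob--Meyer decomposition as
$$
Y^i_t+\int_0^t\psi_i(s)ds=M^i_t-K^i_t,
$$
where $M^i$ is a martingale and $K^i$ is predictable, nondecreasing and integrable, with $K^i_0=0$. Let $k^i$ be a predictable density of $K^i$ with respect to $\kappa=\sum_jK^j$. For a nonempty set $S\subset\cJ$ put
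$$
K^S=\int_0^\cdot\min_{i\in S}k^i_t\,d\kappa_t,\qquad
\lambda_S=\min_{i\in S,\,j\notin S}\lambda_{ij}\ \ (S\ne\cJ),\qquad \lambda_\cJ=\ind_{[0,T)}.
$$
Thus $dK^S$ is the largest measure lying below all the $dK^i$, $i\in S$.

\begin{definition}
A supersolution is a \emph{solution} if
\begin{equation}\label{group}
\int_{(0,T]}\lambda_S(t-)\,dK^S_t=0\qquad\text{for every nonempty }S\subset\cJ.
\end{equation}
\end{definition}

In words, all the modes of a group can be pushed at once only when one of them is about to leave the group. By Proposition \ref{snell}, $Y$ satisfies the Snell system if and only if it is a supersolution and (\ref{group}) holds for singletons. For $q=2$ the one additional condition says that $dK^1$ and $dK^2$ are mutually singular, a requirement familiar from doubly reflected BSDEs (Dumitrescu, Quenez and Sulem (2016)).

\section{A verification theorem}

We begin with two identities. The first will give comparison and stability.

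\begin{proposition}\label{comp}
Let $Y$ be a solution with rates $\psi$, and let $Y'$ be a supersolution with rates $\psi'$ and the same $g$ and $\ell$. Set $D=\max_i(Y^i-Y'^i)$. There are a predictable $\cJ$-valued process $\iota$ and a nondecreasing adapted c\`adl\`ag process $A$ such that
\begin{equation}\label{dD}
dD_t=\sum_i\ind_{[\iota_t=i]}\big(-(\psi_i-\psi'_i)(t)\,dt+dM^i_t-dM'^i_t\big)+dA_t .
\end{equation}
In particular $D+\int_0^\cdot\max_i|\psi_i-\psi_i'|\,ds$ is a submartingale.
\end{proposition}

\begin{proof}
Let $X=Y-Y'$ and $S_t=\{i:X^i_{t-}=D_{t-}\}$. If $i\in S_t$ and $\lambda_{ij}(t-)=0$, then
$$
X^j_{t-}-X^i_{t-}=\ell_{ij}(t-)-(Y'^j_{t-}-Y'^i_{t-})\ge0,
$$
so $j\in S_t$. Hence $\lambda_S(t-)>0$ on $[S_t=S]$. Let $\iota_t$ be the first element of $S_t$ that minimizes $k^i_t$ over $S_t$. It is predictable, and by (\ref{group}),
$$
\sum_i\int\ind_{[\iota_t=i]}dK^i_t=\sum_S\int\ind_{[S_t=S]}dK^S_t=0 .
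$$
For a semimartingale $V\ge0$, the Tanaka--Meyer formula for $V=V^+$ (Protter (2005), Section IV.7) shows that $\int\ind_{[V_-=0]}dV$ is nondecreasing. Apply this to $V=D-X^i$, and note that $V_-=0$ on $[\iota=i]$. We obtain (\ref{dD}) with
$$
dA=\sum_i\ind_{[\iota=i]}\big(d(D-X^i)+dK'^i\big).
$$
The last assertion follows, because a local submartingale of class [D] is a submartingale.
\end{proof}

\begin{proposition}\label{regret}
Let $Y$ be a supersolution and $\alpha$ a finite strategy starting from $(\theta,i)$. Then $G(\alpha)^+$ is integrable and
$$
E[G(\alpha)|\cF_\theta]=Y^i_\theta-E[R(\alpha)|\cF_\theta],\quad\text{where }\ 
R(\alpha)=\sum_j\int_{(\theta,T]}\ind_{[u=j]}dK^j+\sum_{n=1}^N\lambda_{\xi_{n-1}\xi_n}(\tau_n)\ge0 .
$$
\end{proposition}

\begin{proof}
Add the increments of $Y^{\xi_n}$ over $(\tau_n,\tau_{n+1}]$, $0\le n\le N$, and the differences $Y^{\xi_n}_{\tau_n}-Y^{\xi_{n-1}}_{\tau_n}=(\ell-\lambda)_{\xi_{n-1}\xi_n}(\tau_n)$, $1\le n\le N$. This gives
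$$
G(\alpha)+R(\alpha)=Y^i_\theta+M^1_T-M^1_\theta+\sum_j\int_{(\theta,T]}\ind_{[u=j]}\,d(M^j-M^1).
$$
Since $-\ell_{j1}\le Y^j-Y^1\le\ell_{1j}$, the martingale
$$
M^j-M^1=Y^j-Y^1+\int_0^\cdot(\psi_j-\psi_1)ds+K^j-K^1
$$
has an integrable supremum. By Davis' inequality, integrals of bounded predictable processes against it are martingales. So $G(\alpha)+R(\alpha)$ is integrable, with conditional mean $Y^i_\theta$.
\end{proof}

\begin{theorem}[Verification Theorem]\label{verif}
Let $Y$ be a solution.
\begin{itemize}
\item[(i)] $Y$ is the smallest supersolution. In particular it is the only solution.
\item[(ii)] Under [R], the processes $K^i$ are continuous.
\item[(iii)] Assume [R] and [L]. Starting from $(\tau_0,\xi_0)=(\theta,i)$, define
$$
\tau_n=\inf\Big\{t\ge\tau_{n-1}:\ Y^{\xi_{n-1}}_t=\max_{j\ne\xi_{n-1}}\big(Y^j_t-\ell_{\xi_{n-1}j}(t)\big)\Big\},
$$
and let $\xi_n$ be the first mode attaining this maximum at $\tau_n$. This strategy $\alpha^*$ is finite, $G(\alpha^*)$ is integrable, and
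$$
Y^i_\theta=E[G(\alpha^*)|\cF_\theta]\ge E[G(\alpha)|\cF_\theta]
$$
for every finite strategy $\alpha$ starting from $(\theta,i)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Take $\psi'=\psi$ in Proposition \ref{comp}. Then $D$ is a submartingale with $D_T=0$, so $D\le0$.

(ii) The jumps of $K$ are exhausted by predictable times. At such a time $\sigma$ we have $Y^i_{\sigma-}=E[Y^i_\sigma|\cF_{\sigma-}]+\Delta K^i_\sigma$. By [R],
$$
\lambda_{ij}(\sigma-)\ge E[\lambda_{ij}(\sigma)|\cF_{\sigma-}]+\Delta K^i_\sigma-\Delta K^j_\sigma\ge\Delta K^i_\sigma-\Delta K^j_\sigma .
$$
If $S$ is the set of modes with the largest jump, it follows that $\lambda_S(\sigma-)>0$. Then (\ref{group}) forces $\max_i\Delta K^i_\sigma=\Delta K^S_\sigma=0$.

(iii) We have $\tau_n\le T$ because $\lambda_{ij}(T)=0$, and $\lambda_{\xi_{n-1}\xi_n}(\tau_n)=0$ by right-continuity.

Fix a path on which $\tau_n<T$ for all $n$, and let $\tau=\lim\tau_n$. Every mode visited infinitely often is left infinitely often along some pair $(j,k)$. So there is a loop all of whose pairs are used infinitely often. If $\tau_n=\tau$ eventually, then $\tau<T$ and $\lambda_{jk}(\tau)=0$ for each of these pairs. Otherwise $\lambda_{jk}(\tau-)=0$ for each of them. The sum of the $\lambda_{jk}$ along a loop is the cost of the loop, so both cases contradict [L]. Thus $\alpha^*$ is finite.

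On $[\xi_{n-1}=j]$ we have $\lambda_{\{j\}}>0$ on $[\tau_{n-1},\tau_n)$. The process $K^j$ is continuous, and $\lambda_{\{j\}}$ has countably many jumps. So (\ref{group}) shows that $K^j$ is constant on $[\tau_{n-1},\tau_n]$. Hence $R(\alpha^*)=0$, and Proposition \ref{regret} concludes the proof.
\end{proof}

\begin{remark}
Neither assumption in (iii) can be dropped. Take $q=2$, $T=2$, $g=0$, $\psi_1=0$, and start in mode $1$. With zero costs and $\psi_2(t)=\sin(1/(2-t))$, the value $\int_0^2\psi_2^+dt$ is not attained by a finite strategy. With $\psi_2=-\ind_{[0,1)}+3\cdot\ind_{[1,2]}$, $\ell_{12}=\ind_{[0,1)}+4\cdot\ind_{[1,2)}$ and $\ell_{21}=4$, the value $2$ is approached by switching just before time $1$, and is not attained.
\end{remark}

\section{Existence of the processes $(Y^1,\dots,Y^q)$}

\begin{theorem}\label{exist}
Under [A], the following are equivalent:
\begin{itemize}
\item[(a)] $v_i<\infty$ for some $i$ (and then for all $i$);
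\item[(b)] condition [M] holds;
\item[(c)] the Snell system (\ref{sys}) is solvable;
\item[(d)] there is a solution in the sense of (\ref{group}).
\end{itemize}
In that case the unique solution satisfies, for all $\theta$ and $i$,
\begin{equation}\label{value}
Y^i_\theta=\esssup_\alpha E[G(\alpha)|\cF_\theta],
\end{equation}
where $\alpha$ ranges over the finite strategies, or over the bounded strategies, starting from $(\theta,i)$.
\end{theorem}

\begin{proof}
We have already seen that (d) implies (c). If $Y$ is a supersolution, then
\begin{equation}\label{W}
W^i_t=Y^i_t+E\Big[\sum_k\int_t^T|\psi_k|ds\Big|\cF_t\Big]
\end{equation}
satisfies [M]. So (c) implies (b). Under [M], the processes
\begin{equation}\label{super}
W^i_t+E\Big[\sum_k\Big(|g_k-W^k_T|+\int_t^T|\psi_k|ds\Big)\Big|\cF_t\Big],\qquad t<T,
\end{equation}
extended by $g_i$ at $T$, form a supersolution. Proposition \ref{regret} then gives $v_i<\infty$ for all $i$. It remains to deduce (d) and (\ref{value}) from (a).

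\medskip\noindent{\bf Step 1}. {\it The iteration.} We use the scheme of Djehiche, Hamad\`ene and Popier (2009). Let $Y^{i,0}_t=E[g_i+\int_t^T\psi_ids|\cF_t]$. For $n\ge1$, let $Y^{i,n}+\int_0^\cdot\psi_ids$ be the Snell envelope of
$$
\int_0^\cdot\psi_ids+\max_{j\ne i}(Y^{j,n-1}-\ell_{ij}).
$$
By induction these processes are c\`adl\`ag and of class [D], equal $g_i$ at $T$, increase with $n$, and lie below every supersolution. Moreover, for every $\theta$ and every $\cF_\theta$-measurable mode $\xi$,
\begin{equation}\label{nsw}
E[Y^{\xi,n}_\theta]\le\sup\{E[G(\alpha)]:\ \alpha\text{ starts from }(\theta,\xi),\ N\le n\}.
\end{equation}
This is clear for $n=0$. For $n\ge1$ and $\varepsilon>0$, Proposition \ref{snell} provides $\tau\ge\theta$ and an $\cF_\tau$-measurable $\xi'\ne\xi$ such that
$$
E[Y^{\xi,n}_\theta]\le\varepsilon+E\Big[\int_\theta^\tau\psi_\xi\,ds-\ell_{\xi\xi'}(\tau)+Y^{\xi',n-1}_\tau\Big].
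$$
Switch to $\xi'$ at $\tau$ and use the induction hypothesis from $(\tau,\xi')$. On $[\tau=T]$ no switch is made, and by (\ref{conv}) the gain is the same. This proves (\ref{nsw}).

If $v_i<\infty$, then $E[Y^{j,n}_0]\le E[Y^{i,n+1}_0+\ell_{ij}(0)]\le v_i+E[\ell_{ij}(0)]$ for $j\neq i$. An increasing limit of c\`adl\`ag supermartingales with bounded initial expectations is a c\`adl\`ag supermartingale (Dellacherie and Meyer (1980), VI.18). So $Y=\lim_nY^n$ has all the properties of a supersolution, except possibly that of being of class [D]. It lies below every supersolution.

\medskip\noindent{\bf Step 2}. {\it $Y$ is of class [D].} The nonnegative supermartingale $Y^i-Y^{i,0}$ vanishes at $T$. Write it as $\widehat M^i-K^i$, with $\widehat M^i$ a nonnegative local martingale and $K^i$ predictable, nondecreasing and integrable. Then
$$
P^i_t=\widehat M^i_t-E[K^i_T|\cF_t]
$$
is a nonnegative local martingale with $P^i_T=0$, and
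$$
\widetilde Y^i_t:=Y^i_t-P^i_t=Y^{i,0}_t+E[K^i_T-K^i_t|\cF_t]
$$
is of class [D]. The difference $Y^i-Y^j$ lies between $-\ell_{ij}$ and $\ell_{ji}$, so it is of class [D] too. Hence $P^i-P^j$ is a local martingale of class [D] vanishing at $T$, and $P^i=P^j$. Therefore $\widetilde Y$ is a supersolution. Then $Y\le\widetilde Y\le Y$, and $Y$ is the smallest supersolution. Formula (\ref{value}) follows from (\ref{nsw}) and Proposition \ref{regret}.

\medskip\noindent{\bf Step 3}. {\it $Y$ satisfies (\ref{group}).} Fix $S$. Let $\Pi_t=E[K^S_T-K^S_t|\cF_t]$, and let $V$ be the Snell envelope of $\Pi-\lambda_S$. Since $\Pi$ is a supermartingale, $Q=\Pi-V$ satisfies $0\le Q\le\lambda_S$, and $Q_T=0$. Put
$$
Y'^i=Y^i-Q\ \ (i\in S),\qquad Y'^i=Y^i\ \ (i\notin S).
$$
For $i\in S$, the process
$$
Y'^i_t+\int_0^t\psi_ids=M^i_t-E[K^S_T|\cF_t]-(K^i_t-K^S_t)+V_t
$$
is a supermartingale. The only $\lambda_{ij}$ that decrease are those with $i\in S$ and $j\notin S$, and they decrease by $Q\le\lambda_S$. So $Y'$ is a supersolution, and minimality gives $Q=0$. Thus $\Pi$ is the Snell envelope of $\Pi-\lambda_S$. Its compensator is $K^S$, and Proposition \ref{snell} yields (\ref{group}).
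\end{proof}

We now determine when the Snell system alone identifies the value.

\begin{theorem}\label{loops}
Assume [M]. The Snell system (\ref{sys}) has exactly one solution if and only if, almost surely, the cost of every loop has strictly positive left limits on $(0,T]$.
\end{theorem}

\begin{proof}
Suppose that the left limits are positive and that $Y$ satisfies (\ref{sys}). For $d\kappa$-a.e. $t$, each $i$ with $k^i_t>0$ has some $j\ne i$ with $\lambda_{ij}(t-)=0$. If $\min_{i\in S}k^i_t>0$ and $\lambda_S(t-)>0$, then for $i\in S$ this $j$ belongs to $S$. Iterating produces a loop of zero cost at $t-$, which is excluded. So (\ref{group}) holds, and Theorem \ref{verif}(i) gives uniqueness.

For the converse, note that loop costs are nonnegative under [M]. Suppose that the left limit of the cost of a loop $\Lambda$ vanishes on a set that is not evanescent. This set is predictable. By the section theorem, it contains the graph of a predictable time $\sigma$ with values in $(0,T]\cup\{\infty\}$ and $P[\sigma\le T]>0$. Let $Y$ be the solution of Theorem \ref{exist}, and set
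$$
A_t=\Big(1+\sum_k\Delta K^k_\sigma\Big)\ind_{[t\ge\sigma]},\qquad A^i=A\,\ind_{[i\in\Lambda]}.
$$
These processes are predictable, nondecreasing and integrable. The data
$$
\widehat g_i=g_i+A^i_T,\qquad \widehat\ell_{ij}=\ell_{ij}+A^j-A^i
$$
satisfy [A], and they satisfy [M] with $W^i+A^i-A$. Let $\widehat Y$ be the corresponding solution. Then $Y'^i=\widehat Y^i-A^i$ is a supersolution of the original problem, with $\lambda'_{ij}=\widehat\lambda_{ij}$ and $K'^i=\widehat K^i+A^i$.

Along $\Lambda$ the numbers $\lambda'_{ij}(\sigma-)$ are nonnegative and add up to $0$, so they all vanish. Hence $Y'$ satisfies (\ref{group}) for singletons, that is, it satisfies (\ref{sys}). For $i\in\Lambda$ we have $\Delta K'^i_\sigma>\Delta K^i_\sigma$ on $[\sigma\le T]$, so $Y'\ne Y$.
\end{proof}

\begin{remark}
Condition [L] does not imply [M], even for bounded continuous costs. Let $q=2$, $T=2$, $\psi=0$, $g=0$. Let $\eta\ge1$ be an integer-valued $\cF_1$-measurable variable with $E[\eta]=\infty$, and put
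$$
\ell_{12}(t)=1+2\sin\big(2\pi\eta(t-1)^+\big),\qquad\ell_{21}=2-\ell_{12}.
$$
The loop always costs $2$. Yet one can make $2\eta-1$ switches of cost $-1$, so $v_1=\infty$.

On the other hand, [M] holds if every loop costs at least a constant $\gamma>0$ and the costs are $a$-H\"older on $[0,T)$, with a random constant $H$ such that $E[H^{1/a}]<\infty$. Indeed, let $y^j(t)$ be the least total cost of a path ending at $j$, for the costs $\ell(t)-\gamma/q$, the empty path included. Then $y^j-y^i\le\ell_{ij}-\gamma/q$. Sample $y$ at time $0$ and then each time some cost has moved by $\gamma/q$ since the last sample. The resulting step process $U$ satisfies $U^j-U^i\le\ell_{ij}$. Each $U^i$ has at most $T(qH/\gamma)^{1/a}$ jumps, of size at most $\gamma$. So we may take $W^i=U^i-\sum_k\int_0^\cdot|dU^k|$. The preceding example, where $H\le C\eta^a$, shows that the exponent $1/a$ cannot be lowered.
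\end{remark}

\section{Connection with fully coupled systems of reflected BSDEs}

From now on $(\cF_t)$ is the completed filtration of a $d$-dimensional Brownian motion $B$, and $E_t=E[\,\cdot\,|\cF_t]$. We write $\cS^2$ for the adapted c\`adl\`ag processes with square-integrable supremum. We write $\cM^2$ for the progressively measurable processes $x$ with $\|x\|^2=E\int_0^T|x_t|^2dt<\infty$, and $\|\cdot\|_2$ for the norm of $L^2(P)$.

\medskip\noindent{\bf [H]} $g\in L^2(\cF_T)$. The generator $f(t,\omega,y,z)\in\R^q$ is progressively measurable for fixed $(y,z)\in\R^q\times\R^{q\times d}$, is continuous in $(y,z)$, and satisfies $|f(t,y,z)|\le\beta_t+L(|y|+|z|)$ for some $\beta\in\cM^2$ and some constant $L$.

\medskip
We look for $(Y,Z,K)\in\cS^2\times\cM^2\times\cS^2$, with each $K^i$ predictable, nondecreasing and null at $0$, such that
\begin{equation}\label{rbsde}
\left\{\begin{array}{l}
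\displaystyle Y^i_t=g_i+\int_t^Tf^i(s,Y_s,Z_s)ds+K^i_T-K^i_t-\int_t^TZ^i_sdB_s,\\[8pt]
\displaystyle Y^i\ge\max_{j\ne i}(Y^j-\ell_{ij}),\quad i\in\cJ,\qquad\text{and (\ref{group}) holds.}
\end{array}\right.
\end{equation}
Such a $Y$ is the value of the switching problem with rates $f^i(t,Y_t,Z_t)$, so Theorem \ref{verif} applies to it. Under [L], the proof of Theorem \ref{loops} shows that (\ref{group}) reduces to the usual Skorokhod conditions, so that (\ref{rbsde}) is the system studied in the literature.

\begin{theorem}\label{coupled}
Under [H], the system (\ref{rbsde}) has a solution if and only if [M] holds with $W^1,\dots,W^q\in\cS^2$. In particular it has one whenever the costs are nonnegative.
\end{theorem}

Necessity follows from (\ref{W}). For the rest of the section we assume [M] with $W^i\in\cS^2$. The proof of sufficiency constructs approximate solutions and then selects a convergent sequence of them.

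\subsection{A selection lemma}

Let $\D$ be the set of dyadic multiples of $T$ in $[0,T]$. Call a set of random elements \emph{$t$-stable} if it is closed under pasting along countable $\cF_t$-measurable partitions of $\Omega$.

We use the following fact. A sequence of $\cF_t$-measurable variables in a compact metrizable space has an a.s. convergent subsequence with $\cF_t$-measurable random indices $n_1<n_2<\cdots$. For bounded sequences in $\R^m$ this is in Kabanov and Stricker (2001). The general case follows by embedding in the Hilbert cube and a diagonal argument.

\begin{lemma}\label{select}
Let $(\mathbb K,\rho)$ be a compact metric space with $\rho\le1$. For $n\ge1$ and $t\in\D$, let $\cA^n_t$ be a nonempty set of families $y=(y_r)_{r\in\D,\,r\ge t}$, where $y_r$ is $\mathbb K$-valued and $\cF_r$-measurable. Assume that
\begin{itemize}
\item[(a)] $\cA^n_t$ is $t$-stable and decreases with $n$;
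\item[(b)] for $s<t$, every element of $\cA^n_t$ is the restriction of an element of $\cA^n_s$.
\end{itemize}
Then there are $y^n\in\cA^n_0$ such that $(y^n_r)_{n\ge1}$ converges in probability for every $r\in\D$.
\end{lemma}

\begin{proof}
For each $r\in\D$, fix a sequence $(\eta^{r,m})_m$ that is dense, for convergence in probability, among the $\cF_r$-measurable $\mathbb K$-valued variables. Let $\mathbb H=[0,1]^{\D\times\mathbb N}$, a compact metrizable space. Let $\mathbb H_t$ be the set of $\cF_t$-measurable $\mathbb H$-valued variables, with the topology of convergence in probability. To $y\in\cA^n_t$ associate $\Sigma_t(y)\in\mathbb H_t$ by
$$
\Sigma_t(y)_{r,m}=E_t[\rho(y_r,\eta^{r,m})]\quad(r\ge t),\qquad\Sigma_t(y)_{r,m}=0\quad(r<t).
$$
For $s<t$, $\mu\in\mathbb H_s$ and $\nu\in\mathbb H_t$, write $\mu\prec\nu$ if $\mu_{r,m}=E_s[\nu_{r,m}]$ for all $r\ge t$ and all $m$. This relation is transitive.

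\medskip\noindent{\bf Step 1}. {\it A compactness property.} Let $\mathcal B^n\subset\mathbb H_s$ be nonempty, $s$-stable and decreasing in $n$, and let $\mu^n\in\mathcal B^n$. Take a convergent $\cF_s$-measurable subsequence $\mu^{n_k}\to\mu$. Since $n_k\ge k$, stability gives $\mu^{n_k}\in\mathcal B^k$. Hence $\mu\in\bigcap_n\overline{\mathcal B^n}$.

If moreover $\mu^n\prec\nu^n$ and $\nu^n\to\nu$ a.s. in $\mathbb H_t$, then $\mu\prec\nu$. Indeed, for $r\ge t$ the whole sequence $\mu^n_{r,m}=E_s[\nu^n_{r,m}]$ converges a.s. to $E_s[\nu_{r,m}]$.

\medskip\noindent{\bf Step 2}. {\it A minimal tube.} Call \emph{tube} a family $(\cC_t)_{t\in\D}$ of nonempty, closed, $t$-stable sets $\cC_t\subset\mathbb H_t$ with the following property: for $s<t$ and $\nu\in\cC_t$, there is $\mu\in\cC_s$ with $\mu\prec\nu$. Note that the closure of a $t$-stable set is $t$-stable.

The sets $\cC^0_t=\bigcap_n\overline{\Sigma_t(\cA^n_t)}$ form a tube. They are nonempty by Step 1. Given $\nu\in\cC^0_t$, choose $y^n\in\cA^n_t$ with $\Sigma_t(y^n)\to\nu$ a.s., and extend $y^n$ to $\tilde y^n\in\cA^n_s$. Then $\Sigma_s(\tilde y^n)\prec\Sigma_t(y^n)$, and Step 1 provides $\mu$. Step 1 with $\nu^n=\nu$ also shows that the intersection of a decreasing sequence of tubes is a tube.

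Since $\cF_0$ is trivial, the time-$0$ set of a tube is a compact subset of $\mathbb H$. Let $(O_k)_{k\ge1}$ be a countable base of $\mathbb H$. Given $\cC^{k-1}$, let $\cC^k$ be a tube contained in it whose time-$0$ set misses $O_k$, if there is one. Otherwise let $\cC^k=\cC^{k-1}$. Put $\cC=\bigcap_k\cC^k$. Then
\begin{equation}\label{minimal}
\cC'_0=\cC_0\quad\text{for every tube }\cC'\subset\cC.
\end{equation}
Otherwise some $O_k$ would meet $\cC_0$ and miss $\cC'_0$, contradicting the choice of $\cC^k$.

\medskip\noindent{\bf Step 3}. {\it A density property.} Fix $r\in\D$. For $s\le r$, let $\mathcal P_s$ be the set of $\mu\in\cC_s$ for which there is an $\cF_r$-measurable $\mathbb K$-valued $\zeta$ with
$$
\mu_{r,m}=E_s[\rho(\zeta,\eta^{r,m})]\quad\text{for all }m.
$$
This set is $s$-stable. We have $\mathcal P_r=\cC_r$. Indeed, if $\Sigma_r(y^n)\to\mu$ a.s., take for $\zeta$ the limit of an $\cF_r$-measurable subsequence of $(y^n_r)$. Also, if $s<t\le r$, $\nu\in\mathcal P_t$, $\mu\in\cC_s$ and $\mu\prec\nu$, then $\mu\in\mathcal P_s$. In particular every $\mathcal P_s$ is nonempty.

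Put $\cC'_s=\overline{\mathcal P_s}$ for $s\le r$ and $\cC'_s=\cC_s$ for $s>r$. We check that $\cC'$ is a tube. Let $s<t$ and $\nu\in\cC'_t$.
\begin{itemize}
\item If $t\le r$, write $\nu$ as an a.s. limit of $\nu^n\in\mathcal P_t$. Choose $\mu^n\in\cC_s$ with $\mu^n\prec\nu^n$. Then $\mu^n\in\mathcal P_s$, and Step 1 applies with $\mathcal B^n=\mathcal P_s$.
\item If $s<r<t$, choose $\nu'\in\cC_r=\mathcal P_r$ with $\nu'\prec\nu$, and then $\mu\in\cC_s$ with $\mu\prec\nu'$. Then $\mu\in\mathcal P_s$ and $\mu\prec\nu$.
\item If $r\le s$, then $\cC'_s=\cC_s$ and there is nothing to prove.
\end{itemize}
By (\ref{minimal}), $\mathcal P_0$ is dense in $\cC_0$.

\medskip\noindent{\bf Step 4}. {\it Conclusion.} Every $\mu\in\mathcal P_0$ satisfies $\inf_m\mu_{r,m}=0$. So for each $r\in\D$ and $k\ge1$, the relatively open set $\{\mu\in\cC_0:\inf_m\mu_{r,m}<1/k\}$ is dense in $\cC_0$. By Baire's theorem some $\mu\in\cC_0$ belongs to all these sets. Since $\cC_0\subset\cC^0_0$, there are $y^n\in\cA^n_0$ with $\Sigma_0(y^n)\to\mu$. For every $r$, the triangle inequality gives
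$$
\limsup_{n,n'\to\infty}E[\rho(y^n_r,y^{n'}_r)]\le2\inf_m\mu_{r,m}=0.\qedhere
$$
\end{proof}

\subsection{Estimates}

For $\psi\in\cM^2$, the solution $Y^\psi$ of Theorem \ref{exist} lies between the first iterate of its proof and the supersolution (\ref{super}). So $Y^\psi\in\cS^2$. A supermartingale in $\cS^2$ has a square-integrable compensator (Dellacherie and Meyer (1980), Chapter VII). Hence $K^\psi\in\cS^2$, and the martingale part of $Y^\psi$ is $\int Z^\psi dB$ with $Z^\psi\in\cM^2$. Below, $C$ denotes constants that depend only on the data.

\begin{lemma}\label{stab}
Let $\delta\psi=\psi-\psi'$, $\delta Y=Y^\psi-Y^{\psi'}$ and $\delta Z=Z^\psi-Z^{\psi'}$. For $a\le t\le b$,
\begin{gather}
|\delta Y_t|\le CE_t\Big[|\delta Y_b|+\int_t^b|\delta\psi|ds\Big],\label{s1}\\
E_a\int_a^b(|\delta Y|^2+|\delta Z|^2)ds\le C\varepsilon(\varepsilon+\chi),\label{s2}
\end{gather}
where $\varepsilon^2=E_a\big[|\delta Y_b|^2+(b-a)\int_a^b|\delta\psi|^2ds\big]$ and $\chi^2=E_a\big[|K^\psi_b-K^\psi_a|^2\big]$.
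\end{lemma}

\begin{proof}
Proposition \ref{comp}, applied in both directions, gives (\ref{s1}). By Doob's inequality, $E_a[\sup_{[a,b]}|\delta Y|^2]\le C\varepsilon^2$. Let $\zeta^2=E_a\int_a^b|\delta Z|^2ds$, and define $\chi'$ like $\chi$ with $\psi'$ in place of $\psi$. It\^o's formula for $|\delta Y|^2$ gives $\zeta^2\le C\varepsilon(\varepsilon+\chi+\chi')$. Subtracting the two equations gives
\begin{equation}\label{s3}
\chi'\le\chi+C\varepsilon+\zeta.
\end{equation}
Hence $\zeta^2\le C\varepsilon(\varepsilon+\chi+\zeta)$, and Young's inequality yields (\ref{s2}).
\end{proof}

For $x\in\cM^2$ with values in $\R^q\times\R^{q\times d}$, put
$$
\Phi(x)=(Y^\psi,Z^\psi)\ \text{ with }\psi=f(\cdot,x),\qquad e(x)=|x-\Phi(x)|^2 .
$$
Solutions of (\ref{rbsde}) correspond to fixed points of $\Phi$. By [H] and Lemma \ref{stab} with $b=T$, the map $\Phi$ is continuous on $\cM^2$. It is also \emph{local}: if $x=x'$ on $(t,T]\times A$ with $A\in\cF_t$, then $\Phi(x)=\Phi(x')$ there, and the $Y$-components also agree at time $t$ on $A$.

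\begin{lemma}\label{apriori}
There is an integrable variable $\Xi\ge0$ such that, for all $x\in\cM^2$ and $t\le T$, with $\psi=f(\cdot,x)$,
$$
|Y^\psi_t|^2+E_t\int_t^T(|x|^2+|\psi|^2)ds\le CE_t\Big[\Xi+\int_t^Te(x)ds\Big],\qquad\|K^\psi_T\|_2\le C(1+\|\psi\|).
$$
\end{lemma}

\begin{proof}
Let $(\bar Y,\bar Z,\bar K)$ correspond to zero rates, and let
$$
\Xi=\sup_t|\bar Y_t|^2+|\bar K_T|^2+\int_0^T(\beta^2+|\bar Z|^2)ds.
$$
By [H],
$$
|\psi|^2\le C\big(\beta^2+|\bar Y|^2+|\bar Z|^2+e(x)+|Y^\psi-\bar Y|^2+|Z^\psi-\bar Z|^2\big).
$$
Apply Lemma \ref{stab} to the pair $(0,\psi)$, so that $\chi$ refers to $\bar K$. This gives
$$
E_a\int_a^b|\psi|^2ds\le CE_a\Big[\Xi+\int_a^be(x)ds+\int_b^T|\psi|^2ds+(b-a)\int_a^b|\psi|^2ds\Big].
$$
When $C(b-a)\le1/2$, the last term is absorbed by the left side. Backward induction over a bounded number of such intervals gives the bound for $\psi$. The other bounds follow from (\ref{s1}), (\ref{s2}) and (\ref{s3}) with $b=T$, and from $|x|^2\le2e(x)+2|\Phi(x)|^2$.
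\end{proof}

\subsection{Proof of Theorem \ref{coupled}}

For $t\in\D$ and $n\ge1$, let $\mathcal X^n_t$ be the set of $x\in\cM^2$ such that
\begin{equation}\label{approx}
E_t\int_t^Te(x)ds\le\frac{T-t}{n}\quad\text{a.s.}
\end{equation}

\noindent{\bf Step 1}. {\it Pasting.} Let $(A_k)$ be an $\cF_t$-measurable partition, and let $x^k\in\cM^2$ satisfy the inequality in (\ref{approx}) on $A_k$. By Lemma \ref{apriori}, the process $x=\sum_k\ind_{A_k}\ind_{(t,T]}x^k$ belongs to $\cM^2$. By locality it belongs to $\mathcal X^n_t$.

\medskip\noindent{\bf Step 2}. {\it Extension.} Let $s<t$ and $x\in\mathcal X^n_t$. We construct an element of $\mathcal X^n_s$ that equals $x$ on $(t,T]$.

Divide $(s,t]$ into cells $(a,b]$ of length $h$. Put $x^h=x$ on $(t,T]$ and $x^h=0$ on $[0,s]$. Define $x^h$ on the cells from right to left by
$$
x^h=(Y^\varphi,Z^\varphi)\ \text{ on }(a,b],\qquad\text{where }\varphi=f(\cdot,x^h)\ind_{(b,T]}.
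$$
Let $\psi=f(\cdot,x^h)$. Then $Y^\psi_b=Y^\varphi_b$, and (\ref{s2}) gives
$$
E\int_a^be(x^h)dr\le C\varepsilon_{ab}\big(\varepsilon_{ab}+\|K^\psi_b-K^\psi_a\|_2\big),\qquad\varepsilon_{ab}^2=hE\int_a^b|\psi|^2dr.
$$
Since the $K^i$ are nondecreasing, $\sum\|K^\psi_b-K^\psi_a\|_2^2\le\|K^\psi_T\|_2^2$. Let $I_h=E\int_s^te(x^h)dr$, which is finite. Summing over the cells, and using the Cauchy--Schwarz inequality and Lemma \ref{apriori}, we get
$$
I_h\le C\sqrt h\,(1+\|\psi\|^2)\le C\sqrt h\,(1+I_h).
$$
So $I_h\to0$ as $h\to0$. Along a suitable sequence $(h_k)$ we have $E_s\int_s^te(x^{h_k})dr\to0$ a.s. Let $A_k$ be the event that $k$ is the first index for which this quantity is at most $(t-s)/n$. Pasting the $x^{h_k}$ along $(A_k)$, as in Step 1, gives the required element.

\medskip\noindent{\bf Step 3}. {\it Passage to the limit.} Let $\mathbb K=[-\infty,\infty]^q$, with a compatible metric $\rho\le1$, and
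$$
\cA^n_t=\big\{(Y^{f(\cdot,x)}_r)_{r\in\D,\,r\ge t}:\ x\in\mathcal X^n_t\big\}.
$$
We have $\mathcal X^n_T=\cM^2$. By Steps 1 and 2 and locality, these sets satisfy the assumptions of Lemma \ref{select}. We obtain $x^n\in\mathcal X^n_0$ such that, with $\psi^n=f(\cdot,x^n)$, the variables $Y^{\psi^n}_r$ converge in probability in $\mathbb K$ for each $r\in\D$.

Since $E\int_0^Te(x^n)ds\le T/n$, Lemma \ref{apriori} shows that $(|Y^{\psi^n}_r|^2)_n$ is uniformly integrable. So the convergence takes place in $L^2$. The same lemma shows that $\|\psi^n\|$ and $\|K^{\psi^n}_T\|_2$ are bounded. Summing (\ref{s2}) over the dyadic partition $\pi$ of mesh $h$ gives
$$
\|\Phi(x^n)-\Phi(x^m)\|^2\le C\mathcal E(\mathcal E+1),\qquad
\mathcal E^2=\sum_{b\in\pi}\|Y^{\psi^n}_b-Y^{\psi^m}_b\|_2^2+h\|\psi^n-\psi^m\|^2 .
$$
Let $n,m\to\infty$ and then $h\to0$. We find that $(\Phi(x^n))$ is a Cauchy sequence in $\cM^2$. As $\|x^n-\Phi(x^n)\|\to0$, the sequence $(x^n)$ converges to some $x$, and $\Phi(x)=x$ by continuity. \hfill$\Box$

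\begin{corollary}
Under [H], in any dimension, the BSDE
$$
Y_t=g+\int_t^Tf(s,Y_s,Z_s)ds-\int_t^TZ_sdB_s
$$
has a solution $(Y,Z)\in\cS^2\times\cM^2$ adapted to the Brownian filtration.
\end{corollary}

\begin{proof}
Define instead $Y^\psi_t=E_t[g+\int_t^T\psi\,ds]$ and $K^\psi=0$, with $Z^\psi$ given by martingale representation. Then (\ref{s1}) is immediate. The rest of the proof of Theorem \ref{coupled} uses only (\ref{s1}) and the equation for $Y^\psi$, so it applies unchanged.
\end{proof}

\section{Uniqueness for the coupled system}

\begin{theorem}\label{uniq}
Assume [H], and let $f$ be Lipschitz in $(y,z)$ uniformly in $(t,\omega)$.
\begin{itemize}
\item[(i)] The system (\ref{rbsde}) has at most one solution if each $f^i$ depends on $z$ only through $z^i$.
\item[(ii)] It has at most one solution if $q=2$, whatever the dependence on $z$.
\item[(iii)] For every $q\ge3$ there is an example with two solutions in which $d=1$, all costs equal $1$, $g$ is constant, and $f$ is a continuous function of $(t,B_t,z)$.
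\end{itemize}
\end{theorem}

\begin{proof}
Let $\delta Y$, $\delta Z$ and $\delta\psi$ be the differences between two solutions $(Y,Z,K)$, $(Y',Z',K')$ and between their rates. Let $D=\max_i\delta Y^i$, with $\iota$ as in Proposition \ref{comp}. Apply the Meyer--It\^o formula to $(D^+)^2$ and use (\ref{dD}). The jump terms and $\int D^+_-dA$ are nonnegative, so
\begin{equation}\label{ito}
E[(D_t^+)^2]+E\int_t^T\ind_{[D>0]}|\delta Z^\iota|^2ds\le2E\int_t^TD^+|\delta\psi_\iota|\,ds .
\end{equation}
The same holds for $D'=\max_i(-\delta Y^i)$ with its own index $\iota'$. Note that $\max_i|\delta Y^i|=\max(D^+,D'^+)$.

(i) Here $|\delta\psi_\iota|\le C(|\delta Y|+|\delta Z^\iota|)$, so the term in $\delta Z^\iota$ is absorbed by the left side of (\ref{ito}). Adding the two inequalities gives $E|\delta Y_t|^2\le C\int_t^TE|\delta Y_s|^2ds$. Hence $\delta Y=0$, and $Z$ and $K$ agree as well.

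(ii) Let $\Gamma=\delta Y^1-\delta Y^2$. The measure $dK^1$ is carried by the set where $Y^1_--Y^2_-=-\ell_{12}(\cdot-)$, and $\Gamma_-\le0$ on that set. Likewise $\Gamma_-\le0$ $dK'^2$-a.e., and $\Gamma_-\ge0$ $dK^2$-a.e. and $dK'^1$-a.e. It\^o's formula for $\Gamma^2$ therefore gives
\begin{equation}\label{ito2}
E\int_t^T|\delta Z^1-\delta Z^2|^2ds\le CE\int_t^T|\delta Y||\delta\psi|\,ds.
\end{equation}
By the occupation times formula, $\delta Z=0$ a.e. on $[\delta Y=0]$. Off this set, $D>0$ or $D'>0$. As there are only two rows, we have a.e.
$$
|\delta Z|^2\le C\big(|\delta Z^1-\delta Z^2|^2+\ind_{[D>0]}|\delta Z^\iota|^2+\ind_{[D'>0]}|\delta Z^{\iota'}|^2\big).
$$
With (\ref{ito}) and (\ref{ito2}) this yields
$$
E|\delta Y_t|^2+E\int_t^T|\delta Z|^2ds\le CE\int_t^T|\delta Y|(|\delta Y|+|\delta Z|)ds,
$$
and we conclude by Young's inequality and Gronwall's lemma.

(iii) Let $q=3$, $T=1$, $\ell_{ij}=1$ on $[0,1)$ and $g=(0,0,-1)$. With $s=1-t$, put
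$$
b(t,x)=-\frac{s^3}{100}\Big(1+\sin\frac xs\Big),\qquad p=\partial_tb+\tfrac12\partial_{xx}b .
$$
The functions $b$, $\partial_xb$ and $p$ extend continuously by $0$ to $t=1$, and
$$
-\frac{s^3}{50}\le b\le0,\qquad100\,|\partial_xb|=s^2\Big|\cos\frac xs\Big|\le1,\qquad|p|\le\frac{7+|x|}{100}.
$$
Evaluating these functions at $(t,B_t)$, define
$$
f^1=-p+\min\big(1,\,100\,|z^3-z^1+\partial_xb|\big),\qquad f^2=0,\qquad f^3=-2-|B_t| .
$$

\emph{First solution.} Take $Y=(b,0,-1)$, $Z=(\partial_xb,0,0)$, $K^1=K^2=0$ and $dK^3=-f^3dt$. Then $f^1=-p$, and the equations hold by It\^o's formula. The constraints hold because $-1/50\le b\le0$. Moreover $\lambda_{32}=0$. Since $K^S=0$ unless $S=\{3\}$, condition (\ref{group}) holds.

\emph{Second solution.} Let
$$
w_t=E_t\int_t^1100\,|\partial_xb(r,B_r)|\,dr\le\frac13 .
$$
If $\varrho=1-r\le s/2$, then $r-t\ge\varrho$ and $2(r-t)/\varrho^2\ge4$. Hence
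$$
E_t\Big|\cos\frac{B_r}\varrho\Big|\ge E_t\cos^2\frac{B_r}\varrho
=\frac12\Big(1+e^{-2(r-t)/\varrho^2}\cos\frac{2B_t}\varrho\Big)\ge\frac{1-e^{-4}}2\ge\frac{12}{25}.
$$
It follows that
$$
w_t\ge\frac{12}{25}\int_0^{s/2}\varrho^2d\varrho=\frac{s^3}{50}\ge-b(t,B_t).
$$
So $V=b+w$ takes values in $[0,1/3]$, $V_1=0$, and
$$
dV=-\big(-p+100|\partial_xb|\big)dt+\zeta\,dB\quad\text{for some }\zeta\in\cM^2.
$$
Take $Y=(V,0,V-1)$ and $Z=(\zeta,0,\zeta)$. Then $f^1=-p+100|\partial_xb|\ge f^3$. The equations hold with $K^1=K^2=0$ and $dK^3=(f^1-f^3)dt$. The constraints hold because $0\le V\le1/3$, and $\lambda_{31}=0$ gives (\ref{group}).

The two values of $Y^1_0$ differ by $w_0\ge1/50$. For $q>3$, add copies of mode $2$.
\end{proof}

\begin{remark}
The example in (iii) satisfies the assumptions of De Angelis, Ferrari and Hamad\`ene (2017), so uniqueness fails already in their setting. Mode $3$ copies the volatility of the better of modes $1$ and $2$. A change of order $(T-t)^3$ in $Y^1$ thus changes $Z^3$ by an amount of order $(T-t)^2$, which is enough to sustain that change through $f^1$.
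\end{remark}

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bouchemella, N. and Raynaud de Fitte, P. (2014). Weak solutions of backward stochastic differential equations with continuous generator. {\it Stochastic Process. Appl.} 124; arXiv:1104.1192.
\item Brennan, M. J. and Schwartz, E. S. (1985). Evaluating natural resource investments. {\it J. Business} 58.
\item Chassagneux, J.-F., Elie, R. and Kharroubi, I. (2011). A note on existence and uniqueness for solutions of multidimensional reflected BSDEs. {\it Electron. Commun. Probab.} 16.
\item Chassagneux, J.-F. and Richou, A. (2017). Obliquely reflected backward stochastic differential equations. arXiv:1710.08989.
\item Cvitani\'c, J. and Karatzas, I. (1996). Backward stochastic differential equations with reflection and Dynkin games. {\it Ann. Probab.} 24.
\item De Angelis, T., Ferrari, G. and Hamad\`ene, S. (2017). A note on a new existence result for reflected BSDEs with interconnected obstacles. arXiv:1710.02389.
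\item Dellacherie, C. and Meyer, P.-A. (1980). {\it Probabilit\'es et Potentiel}, Chapitres V--VIII. Hermann.
\item Djehiche, B., Hamad\`ene, S. and Popier, A. (2009). A finite horizon optimal multiple switching problem. {\it SIAM J. Control Optim.} 48; preprint July 2007.
\item Dumitrescu, R., Quenez, M.-C. and Sulem, A. (2016). Generalized Dynkin games and doubly reflected BSDEs with jumps. {\it Electron. J. Probab.} 21.
\item El Asri, B. and Fakhouri, I. (2012). Viscosity solutions for a system of PDEs and optimal switching. arXiv:1204.1683.
\item El Karoui, N. (1981). Les aspects probabilistes du contr\^ole stochastique. {\it Lecture Notes in Math.} 876. Springer.
\item Guo, X. and Tomecek, P. (2008). Connections between singular control and optimal switching. {\it SIAM J. Control Optim.} 47.
\item Hamad\`ene, S., Jasso-Fuentes, H. and Osorio-Agudelo, Y. A. (2019). On a switching control problem with c\`adl\`ag costs. arXiv:1907.03401.
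\item Hamad\`ene, S. and Jeanblanc, M. (2007). On the starting and stopping problem: application in reversible investments. {\it Math. Oper. Res.} 32.
\item Hamad\`ene, S., Lepeltier, J.-P. and Peng, S. (1997). BSDEs with continuous coefficients and stochastic differential games. {\it Pitman Res. Notes Math. Ser.} 364.
\item Hamad\`ene, S. and Zhang, J. (2010). Switching problem and related system of reflected backward SDEs. {\it Stochastic Process. Appl.} 120.
\item Hu, Y. and Ma, J. (2004). Nonlinear Feynman--Kac formula and discrete-functional-type BSDEs with continuous coefficients. {\it Stochastic Process. Appl.} 112.
\item Hu, Y. and Tang, S. (2010). Multi-dimensional BSDE with oblique reflection and optimal switching. {\it Probab. Theory Related Fields} 147.
\item Kabanov, Yu. and Stricker, C. (2001). A teachers' note on no-arbitrage criteria. {\it S\'eminaire de Probabilit\'es XXXV}. Springer.
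\item Klimsiak, T. (2015). Reflected BSDEs on filtered probability spaces. {\it Stochastic Process. Appl.} 125.
\item Klimsiak, T. (2016). Systems of quasi-variational inequalities related to the switching problem. arXiv:1609.02221.
\item Lepeltier, J.-P. and San Mart\'in, J. (1997). Backward stochastic differential equations with continuous coefficient. {\it Statist. Probab. Lett.} 32.
\item Lundstr\"om, N. L. P., Nystr\"om, K. and Olofsson, M. (2014). Systems of variational inequalities in the context of optimal switching problems and operators of Kolmogorov type. {\it Ann. Mat. Pura Appl.} 193.
\item Martyr, R. (2016). Finite-horizon optimal multiple switching with signed switching costs. {\it Math. Oper. Res.} 41; arXiv:1411.3971.
\item Protter, P. (2005). {\it Stochastic Integration and Differential Equations}, 2nd ed. Springer.
\item Topolewski, M. (2017). Systems of BSDEs with oblique reflection and related optimal switching problems. arXiv:1712.05391.
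\end{list}}

\end{document}
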